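\documentclass[11pt]{article}
\usepackage[totalwidth=14.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\fas}{{\rm fas}}
\newcommand{\fasd}{{\rm fasd}}

\title{Tight bounds on feedback arc sets of digraphs with bounded degree and girth: when is $m/g$ enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The girth of a digraph $D$ is the length of its shortest directed cycle, and ${\rm fas}(D)$ is the least number of arcs meeting all directed cycles of $D$. Several papers prove that ${\rm fas}(D)\le m/g$ for digraphs with $m$ arcs, maximum degree at most $\Delta$ and girth at least $g$, for particular small values of $\Delta$ and $g$. We determine all $\Delta\ge 2$ and $g\ge 3$ for which this bound holds. It holds if and only if $\Delta=2$, or $\Delta=3$ and $g\le 7$, or $\Delta\in\{4,5\}$ and $g=3$. We also decide cases left open by Gutin, Nielsen, Yeo and Zhou (2025) for decompositions into feedback arc sets. A decomposition into $g$ such sets may fail to exist when $\Delta=4$ and $g\ge 4$, and when $\Delta=3$ and $g=7$. For the last pair, the bound $m/g$ is true but its weighted version is false.
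\end{abstract}

\section{Introduction}\label{sec:intro}

All paths and cycles in this paper are directed. A {\em digraph} may have parallel arcs, and an {\em oriented graph} is a digraph with no loops, parallel arcs or cycles of length 2. The letters $n$ and $m$ stand for the numbers of vertices and arcs of the digraph $D$ under consideration. The {\em degree} of a vertex is its in-degree plus its out-degree, and $\Delta(D)$ is the largest degree in $D$. The {\em girth} $g(D)$ is the length of a shortest cycle, with $g(D)=\infty$ if $D$ is acyclic. A {\em feedback arc set} is a set of arcs meeting every cycle, and $\fas(D)$ is the smallest size of such a set.

Computing $\fas(D)$ is NP-hard \cite{Karp}, and much work has gone into bounding it. If $D$ is planar, then $\fas(D)$ equals the maximum number of arc-disjoint cycles by the theorem of Lucchesi and Younger \cite{LY}. Hence a planar digraph of girth at least $g$ satisfies
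\begin{equation}\label{eq:mg}
\fas(D)\le m/g.
\end{equation}
A cycle of length $g$ shows that no better bound is possible. Let $\fasd(D)$ be the largest number of feedback arc sets into which the arcs of $D$ can be partitioned. The planar case of a conjecture of Woodall \cite{Woodall} asserts that $\fasd(D)=g(D)$ for planar $D$, which would strengthen (\ref{eq:mg}).

Another line of research replaces planarity by a bound on the degrees. For oriented graphs, that is, for $g=3$, inequality (\ref{eq:mg}) was proved by Berger and Shor \cite{BS} when $\Delta(D)\le 3$ and by Hanauer, Brandenburg and Auer \cite{HBA,Hanauer} when $\Delta(D)\le 4$. Gutin, Lei, Yeo and Zhou completed the case $g=3$.

\begin{theorem}\label{thm:GLYZ}\cite{GLYZ}
(i) Every digraph $D$ with $\Delta(D)\le 5$ and $g(D)\ge 3$ has $\fas(D)\le m/3$.
(ii) Some oriented graph $D$ with $\Delta(D)=6$ has $\fas(D)\ge 25m/72$.
\end{theorem}

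Gutin, Nielsen, Yeo and Zhou \cite{GNYZ} considered larger girth. Following them, we take all non-acyclic oriented graphs $D$ with $\Delta(D)\le\Delta$ and $g(D)\ge g$, and write $\fas(\Delta,g)$ for the supremum of $\fas(D)/m$ and $\fasd(\Delta,g)$ for the minimum of $\fasd(D)$. For non-negative arc weights $w$ with total $w(D)>0$, let $\fas_w(D)$ be the least weight of a feedback arc set. The supremum of $\fas_w(D)/w(D)$ over the same oriented graphs and all such $w$ is $\fas_w(\Delta,g)$. Thus,
\begin{equation}\label{eq:chain}
\frac1g\le \fas(\Delta,g)\le \fas_w(\Delta,g)\le \frac{1}{\fasd(\Delta,g)}.
\end{equation}

\begin{theorem}\label{thm:GNYZ}\cite{GNYZ}
(i) We have $\fasd(4,3)=3$, $\fasd(3,g)=g$ for $g\in\{3,4,5\}$, and $\fas(3,6)=1/6$.
(ii) We have $\fasd(5,4)\le 3$, $\fasd(4,6)\le 5$, and $\fasd(3,g)<g$ for $g\ge 8$.
\end{theorem}

Whether $\fasd(\Delta,g)=g$ was left open in \cite{GNYZ} for several pairs, among them $(3,7)$, $(4,4)$, $(4,5)$ and $(5,5)$. The authors also asked for the largest $g$ with $\fasd(3,g)=g$, which is 5, 6 or 7 by their theorem. The results above do not settle even the following unweighted problem.

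\begin{problem}\label{prob:main}
For which pairs $(\Delta,g)$ does (\ref{eq:mg}) hold for all oriented graphs of maximum degree at most $\Delta$ and girth at least $g$?
\end{problem}

Our main result solves Problem \ref{prob:main} completely.

\begin{theorem}\label{thm:main}
Let $\Delta\ge 2$ and $g\ge 3$. Then $\fas(\Delta,g)=1/g$ if and only if $\Delta=2$, or $\Delta=3$ and $g\le 7$, or $\Delta\in\{4,5\}$ and $g=3$.
\end{theorem}

The new upper bound needed for Theorem \ref{thm:main} is the following. It implies the equality $\fas(3,6)=1/6$ of \cite{GNYZ}; see Proposition \ref{prop:sub}.

\begin{theorem}\label{thm:seven}
If $D$ is a digraph with $\Delta(D)\le 3$ and $g(D)\ge 7$, then $\fas(D)\le m/7$.
\end{theorem}

Here is an outline of its proof. A smallest counterexample has no set of $k\ge1$ arcs whose choice for the feedback arc set allows us to discard $7k$ arcs. We use this to show that the counterexample is bipartite, so its girth is at least 8. We then choose two arcs which allow us to discard 13 arcs, one fewer than required. The missing arc is recovered at no cost by a second reduction, which may use up the spare unit of girth. Paying for a wasteful reduction with a later one is the technique by which Theorem \ref{thm:GLYZ}(i) is proved in \cite{GLYZ}.

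A closely related result of Ai, Gutin, Liu, Yeo and Zhou \cite{AGLYZ} says that an oriented graph of maximum degree at most 4 can be made acyclic by deleting at most $3n/7$ vertices. It gives $\fas(D)\le m/7$ when $D$ is obtained by splitting all vertices of an oriented graph whose in- and out-degrees equal 2. Our proof does not use it.

\vspace{2mm}

For the weighted and decomposition parameters we obtain the following.

\begin{theorem}\label{thm:dec}
(i) We have $\fasd(4,4)=3$, and $\fasd(\Delta,g)<g$ for all $\Delta\ge 4$ and $g\ge 4$.
(ii) We have $\fas_w(3,7)\ge 5/34>1/7$, and hence $\fasd(3,7)\le 6$.
\end{theorem}

By Theorems \ref{thm:seven} and \ref{thm:dec}, $\fas(3,7)<\fas_w(3,7)$, so the weighted and unweighted problems have different answers. Theorem \ref{thm:dec} also shows that the largest $g$ with $\fasd(3,g)=g$ is 5 or 6. We do not decide between these two values. Altogether, Theorems \ref{thm:GLYZ}, \ref{thm:GNYZ} and \ref{thm:dec} determine whether $\fasd(\Delta,g)=g$ for every pair with $\Delta\ge3$ other than $(3,6)$ and $(5,3)$.

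\subsection{Coefficients in Upper Bounds}\label{sec:coef}

The next proposition relates consecutive values of the girth. It reduces Problem \ref{prob:main} to finitely many pairs.

\begin{proposition}\label{prop:sub}
For all $\Delta\ge 2$ and $g\ge 3$,
\[
\frac{1}{\fas(\Delta,g+1)}\le \frac{1}{\fas(\Delta,g)}+1.
\]
In particular, if $\fas(\Delta,g+1)=1/(g+1)$, then $\fas(\Delta,g)=1/g$.
\end{proposition}

\begin{proof}
Take a non-acyclic oriented graph $D$ with $\Delta(D)\le\Delta$ and $g(D)\ge g$, and a feedback arc set $F$ of size $k=\fas(D)$. Subdivide every arc of $F$ once and call the result $D'$. Every cycle of $D$ meets $F$, so $g(D')\ge g+1$. Also, $\Delta(D')\le\Delta$. The two halves of a subdivided arc lie on the same cycles, so $\fas(D')=k$. Therefore $1/\fas(\Delta,g+1)\le (m+k)/k=m/k+1$. Taking the infimum over $D$ proves the inequality. The last assertion follows from it and (\ref{eq:chain}).
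\end{proof}

Table \ref{tab:1} lists the values and bounds established in Section \ref{sec:final}.

\begin{table}[ht]
\centering
\caption{Values of and lower bounds for $\fas(\Delta,g)$}\label{tab:1}
\vspace{1mm}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c|c|}\hline
 & $\Delta=2$ & $\Delta=3$ & $\Delta\in\{4,5\}$ & $\Delta\ge 6$\\ \hline\hline
$g=3$ & $1/3$ & $1/3$ & $1/3$ & $\ge \frac{25}{72}$\\ \hline
$4\le g\le 7$ & $1/g$ & $1/g$ & $\ge \frac{5}{5g-2}$ & $\ge \frac{5}{5g-2}$\\ \hline
$g\ge 8$ & $1/g$ & $\ge \frac{2}{2g-1}$ & $\ge \frac{5}{5g-2}$ & $\ge \frac{5}{5g-2}$\\ \hline
\end{tabular}
\end{table}

We do not know the exact coefficient for any pair where (\ref{eq:mg}) fails. For degree 4, the first such case is the following.

\begin{openproblem}
Is $\fas(4,4)=5/18$?
\end{openproblem}

\subsection{Additional Notation and Terminology}

We write $V(D)$ and $A(D)$ for the vertex set and arc set of $D$, and $d^-(v)$ and $d^+(v)$ for the in-degree and out-degree of a vertex $v$. The subdigraph induced by $Z\subseteq V(D)$ is $D[Z]$, and $[p]=\{1,\dots,p\}$. A {\em transitive triangle} consists of three distinct vertices $u,v,w$ and the arcs $uv,uw,vw$. To {\em split} a vertex $v$ is to replace it by two vertices $v^-,v^+$ and the arc $v^-v^+$, where the arcs that entered $v$ now enter $v^-$ and those that left $v$ now leave $v^+$.

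A set $X\subseteq A(D)$ {\em covers} an arc $f$ if every cycle through $f$ contains an arc of $X$. The set of all arcs covered by $X$ is denoted by $K(X)$. In particular, $X\subseteq K(X)$.

\vspace{2mm}

Section \ref{sec:seven} contains the proof of Theorem \ref{thm:seven}. The constructions behind our lower bounds are in Section \ref{sec:examples}, and Theorems \ref{thm:main} and \ref{thm:dec} are deduced in Section \ref{sec:final}.

\section{Proof of Theorem \ref{thm:seven}}\label{sec:seven}

Suppose that $\Delta(D)\le 3$ and $g(D)\ge 7$. We use two reductions, each of which turns $D$ into a digraph $D'$.

\begin{description}
\item[(r1):] $X$ is a non-empty set of arcs. Put $D'=D-K(X)$.

\item[(r2):] $g(D)\ge 8$ and $x$ is a vertex with $d^+(x)=1$ and $d^-(x)\le 1$.

If $d^-(x)=0$, put $D'=D-x$. Otherwise let $wx$ and $xz$ be the arcs at $x$, and form $D'$ from $D-x$ by adding a new arc $wz$.
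\end{description}

\begin{lemma}\label{lem:red}
The reductions have the following properties.
\begin{description}
\item[(A):] In (r1), $\fas(D)\le \fas(D')+|X|$.
\item[(B):] In (r2), $|A(D')|=|A(D)|-1$ and $\fas(D)=\fas(D')$.
\item[(C):] In both reductions, $\Delta(D')\le 3$ and $g(D')\ge 7$.
\end{description}
\end{lemma}

\begin{proof}
{\bf Reduction (r1):} A cycle of $D$ which is not a cycle of $D'$ contains an arc of $K(X)$, and hence an arc of $X$. So adding $X$ to a feedback arc set of $D'$ gives a feedback arc set of $D$. This proves (A). Part (C) holds since we only delete arcs.

\vspace{2mm}

{\bf Reduction (r2):} If $d^-(x)=0$, we delete one arc and this arc lies on no cycle, so (B) and (C) hold. Otherwise $w\ne z$, and $D$ arises from $D'$ by subdividing the new arc. This gives (B). No degree increases, and the girth drops by at most one, which gives (C).
\end{proof}

We restate the theorem before proving it.

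\vspace{2mm}

\noindent{\bf Theorem \ref{thm:seven}.} {\em If $D$ is a digraph with $\Delta(D)\le 3$ and $g(D)\ge 7$, then $\fas(D)\le m/7$.}

\begin{proof}
Let $D$ be a counterexample with $n+m$ as small as possible. Since $\fas$ is additive over strong components, $D$ is strongly connected. It contains a cycle, and it is not itself a cycle. If $X\neq\emptyset$ and $|K(X)|\ge 7|X|$, then reduction (r1), Lemma \ref{lem:red} and minimality give $\fas(D)\le (m-7|X|)/7+|X|=m/7$. Therefore
\begin{equation}\label{eq:K}
|K(X)|\le 7|X|-1\quad\mbox{for every non-empty } X\subseteq A(D).
\end{equation}

Every vertex $v$ has $(d^-(v),d^+(v))\in\{(1,1),(2,1),(1,2)\}$. Call $v$ {\em merging} in the second case and {\em branching} in the third. The in-degrees and the out-degrees have the same sum, so there are equally many merging and branching vertices, say $p$ of each. As $D$ is not a cycle, $p\ge 1$.

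A {\em thread} is a path with at least one arc whose ends have degree 3 and whose internal vertices have degree 2. No cycle has exactly one vertex of degree 3, since a single arc would then join it to the rest of $D$, contrary to strong connectivity. Hence the threads partition $A(D)$. A cycle that uses one arc of a thread uses the whole thread. In particular, a set $X$ covers either all arcs of a thread or none of them.

\vspace{2mm}

{\bf Claim A:} {\em The merging vertices $x_1,\dots,x_p$ and the branching vertices $y_1,\dots,y_p$ can be numbered so that there is a thread $T_i$ from $x_i$ to $y_i$ for each $i\in[p]$. Every other thread goes from some $y_i$ to some $x_j$.}

\vspace{2mm}

{\bf Proof of Claim A:} Suppose that some thread joins two merging vertices. Walk forward from it until the first branching vertex is reached; this happens because $D$ is strongly connected. The last two threads traversed go from $x'$ to $x$ and from $x$ to $y$, where $x'$ and $x$ are distinct merging vertices and $y$ is branching. Let $e$ be an arc of the thread from $x$ to $y$.

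Both $x'$ and $x$ have out-degree 1, and $y$ has in-degree 1. So $\{e\}$ covers the five threads that end in $\{x',x,y\}$, as well as the two threads that start at $y$. If these seven threads are distinct, then $|K(\{e\})|\ge 7$. If they are not, then some thread goes from $y$ to $x$ or $x'$. In that case $K(\{e\})$ contains all arcs of a cycle, and again $|K(\{e\})|\ge 7$. Both cases contradict (\ref{eq:K}).

Thus the $p$ threads that start at merging vertices end at branching vertices. Each branching vertex is the end of exactly one thread, so these $p$ threads match the merging vertices with the branching vertices. The claim follows.

\vspace{2mm}

Let $H$ be the digraph on $[p]$ with one arc $ij$ for each thread from $y_i$ to $x_j$. For now we allow loops in $H$. All in-degrees and out-degrees of $H$ equal 2. For $Z\subseteq[p]$, let ${\cal T}(Z)$ be the set of threads with at least one end in $\{x_i,y_i: i\in Z\}$. It consists of $|Z|$ threads $T_i$ and one thread for each arc of $H$ incident with $Z$. Hence
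\begin{equation}\label{eq:T}
|{\cal T}(Z)|=5|Z|-|A(H[Z])|.
\end{equation}
Fix an arc $e_i$ of each $T_i$, and say that $X$ {\em covers} $i\in[p]$ if it covers $T_i$. Every cycle through $x_i$ or $y_i$ contains $T_i$, and it also contains $T_h$ for some in-neighbour $h$ of $i$ in $H$. This gives two rules.
\begin{description}
\item[(a)] If $X$ covers every element of $Z$, then it covers every thread of ${\cal T}(Z)$.
\item[(b)] If $X$ covers every in-neighbour of $i$ in $H$, then it covers $i$.
\end{description}

{\bf Claim B:} {\em $H$ is an oriented graph with no transitive triangle.}

\vspace{2mm}

{\bf Proof of Claim B:} If $H$ had a loop at $i$, then by (a) the set $K(\{e_i\})$ would contain all arcs of a cycle of $D$, contrary to (\ref{eq:K}). So $H$ has no loops.

It follows that ${\cal T}(\{i\})$ consists of five threads. By (a) and (\ref{eq:K}), they have at most six arcs in total. Therefore $T_i$ and any one thread starting at $y_i$ have at most three arcs together. A cycle of length 2 in $H$ would now give a cycle of length at most 6 in $D$. So $H$ has no such cycle.

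Suppose that $H$ has two arcs from $i$ to $j$. By (b), $\{e_i\}$ covers both $i$ and $j$. By (a) and (\ref{eq:T}), it covers $10-2=8$ threads, contrary to (\ref{eq:K}). Hence $H$ is an oriented graph.

Finally, suppose that $ij,ik,jk\in A(H)$. Let $h$ be the in-neighbour of $j$ other than $i$. Since $H$ is oriented, $h\notin\{i,j,k\}$. Applying (b) to $j$ and then to $k$, we see that $\{e_h,e_i\}$ covers every element of $Z=\{h,i,j,k\}$. As $|A(H[Z])|\le 6$, it covers at least $20-6=14$ threads. This contradicts (\ref{eq:K}) and proves the claim.

\vspace{2mm}

{\bf Claim C:} {\em Every thread is a single arc. If $i$ and $j$ are the two in-neighbours of $k$ in $H$, then $K(\{e_i,e_j\})$ consists of exactly the 13 threads of ${\cal T}(\{i,j,k\})$.}

\vspace{2mm}

{\bf Proof of Claim C:} By Claim B, the only arcs of $H[\{i,j,k\}]$ are $ik$ and $jk$. So ${\cal T}(\{i,j,k\})$ has 13 threads by (\ref{eq:T}), and $\{e_i,e_j\}$ covers all of them by (a) and (b). On the other hand, $|K(\{e_i,e_j\})|\le 13$ by (\ref{eq:K}). Hence each of these threads is a single arc and no further arc is covered. Since $k$ is arbitrary and every thread belongs to some ${\cal T}(\{k\})$, the claim follows.

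\vspace{2mm}

We can now finish the proof. By Claims A and C, every arc of $D$ joins a merging vertex and a branching vertex. All cycles of $D$ therefore have even length, and so $g(D)\ge 8$.

Choose $k\in[p]$, with in-neighbours $i$ and $j$ in $H$. Apply (r1) with $X=\{e_i,e_j\}$ to obtain $D'$. Then $g(D')\ge 8$, and $|A(D')|=m-13$ by Claim C. Let $l$ be an out-neighbour of $k$ in $H$. By Claim B, $l\notin\{i,j,k\}$. Hence the arc $x_ly_l$ belongs to $D'$, while the arc $y_kx_l$ has been deleted. So in $D'$ the vertex $x_l$ has out-degree 1 and in-degree at most 1, and we may apply (r2) to it. The resulting digraph $D''$ has $m-14$ arcs. By Lemma \ref{lem:red} and the minimality of $D$,
\[
\fas(D)\le \fas(D')+2=\fas(D'')+2\le \frac{m-14}{7}+2=\frac m7.
\]
This contradicts the choice of $D$.
\end{proof}

\section{Lower bounds for $\fas(4,4)$, $\fas_w(3,7)$ and $\fas(3,8)$}\label{sec:examples}

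All our examples rest on one counting argument. Suppose that we have a list of $2t-1$ cycles of $D$ in which no arc appears more than twice. Then $t-1$ arcs cannot meet all of them, and so $\fas(D)\ge t$. This argument underlies the M\"obius ladder inequalities of Gr\"otschel, J\"unger and Reinelt \cite{GJR}, and it is used in \cite{GLYZ} to prove Theorem \ref{thm:GLYZ}(ii). Our task is to find such lists under the given restrictions on degree and girth.

The first two examples come from one oriented graph $D_8$. Its vertices are $x_0,x_1,y_0,y_1,z_0,z_1,z_2,z_3$. Subscripts of $x$ and $y$ are read modulo 2, and subscripts of $z$ modulo 4. Its 16 arcs are
\[
x_iy_j\quad (i,j\in\{0,1\})\qquad\mbox{and}\qquad y_kz_k,\ \ z_kx_k,\ \ z_kz_{k+1}\quad (k\in\{0,1,2,3\}).
\]
Every vertex has in-degree 2 and out-degree 2. We call $x_0y_0$ and $x_1y_1$ the {\em special} arcs.

\begin{lemma}\label{lem:D8}
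The digraph $D_8$ has the following properties.
\begin{description}
\item[(A):] Every cycle has length at least 3, and every cycle of length 3 contains a special arc.
\item[(B):] There are nine cycles such that every arc lies on exactly two of them.
\end{description}
\end{lemma}

\begin{proof}
Let $R=z_0z_1z_2z_3z_0$. Every other cycle contains a vertex $x_i$, followed by a vertex $y_j$ and then a vertex $z_k$, so it has length at least 3. If its length is 3, then $y_jz_k$ and $z_kx_i$ are arcs. This forces $j\equiv k\equiv i \pmod 2$, so $x_iy_j$ is special. This proves (A).

For (B), take $R$ and the cycles
\[
P_k=x_ky_kz_kx_k,\qquad Q_k=x_{k+1}y_kz_kz_{k+1}x_{k+1}\qquad (k\in\{0,1,2,3\}).
\]
The table shows which of them contain each arc, with subscripts of $P$ and $Q$ read modulo 4.
\[
\begin{array}{c|c|c|c|c}
x_ky_k & x_{k+1}y_k & y_kz_k & z_kx_k & z_kz_{k+1}\\ \hline
P_k,\ P_{k+2} & Q_k,\ Q_{k+2} & P_k,\ Q_k & P_k,\ Q_{k-1} & Q_k,\ R
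\end{array}
\]
Every arc has one of these five forms, so (B) holds.
\end{proof}

\begin{proposition}\label{prop:44}
We have $\fas(4,4)\ge 5/18$.
\end{proposition}

\begin{proof}
Let $D_{10}$ be obtained from $D_8$ by subdividing each special arc once. It has 18 arcs and maximum degree 4, and $g(D_{10})\ge 4$ by Lemma \ref{lem:D8}(A). By Lemma \ref{lem:D8}(B), it has nine cycles such that every arc lies on two of them. Hence $\fas(D_{10})\ge 5$.
\end{proof}

\begin{proposition}\label{prop:37}
We have $\fas_w(3,7)\ge 5/34$.
\end{proposition}

\begin{proof}
In $D_{10}$, split each of the eight vertices of $D_8$, and call the result $D_{18}$. This is an oriented graph of maximum degree 3, and its cycles correspond to those of $D_8$. A cycle of $D_8$ with $\ell$ arcs, $s$ of them special, becomes a cycle of length $2\ell+s$. By Lemma \ref{lem:D8}(A), $g(D_{18})\ge 7$.

Give weight 2 to the eight arcs $v^-v^+$ and weight 1 to the other 18 arcs, so that $w(D_{18})=34$. Consider the nine cycles corresponding to those of Lemma \ref{lem:D8}(B). An arc of weight 1 lies on two of them. An arc $v^-v^+$ lies on four of them, two for each arc entering $v^-$. Thus every arc $e$ lies on exactly $2w(e)$ of the nine cycles. A feedback arc set $F$ meets all nine, so $2w(F)\ge 9$. Since $w(F)$ is an integer, $w(F)\ge 5$.
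\end{proof}

The next example is a subdivision of the smallest M\"obius ladder of \cite{GJR}. We claim no novelty for it; compare Theorem \ref{thm:GNYZ}(ii).

\begin{proposition}\label{prop:38}
We have $\fas(3,8)\ge 2/15$.
\end{proposition}

\begin{proof}
Take three disjoint paths $L_1,L_2,L_3$ with three arcs each. For all $i\ne j$, add an arc from the last vertex of $L_i$ to the first vertex of $L_j$. The resulting oriented graph $D$ has 15 arcs and maximum degree 3. Every cycle contains at least two of the paths and at least two added arcs, so $g(D)\ge 8$. Each pair of the paths lies on a cycle of length 8, and no arc lies on all three of these cycles. Hence $\fas(D)\ge 2$.
\end{proof}

The failure of (\ref{eq:mg}) for $\Delta=g=4$ is not confined to small digraphs or to digraphs with vertices of degree 2.

\begin{proposition}\label{prop:family}
There are infinitely many strongly connected oriented graphs $D$ of girth 4, with all in-degrees and out-degrees equal to 2, such that $\fas(D)\ge (m+2)/4$.
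\end{proposition}

\begin{proof}
Let $h\ge 5$ and $r\ge 3$ be odd. Define two permutations of $\mathbb{Z}_h\times\mathbb{Z}_r$ by
\[
a(i,j)=(i+1,-j),\qquad b(i,j)=(i-1,1-j).
\]
Let $D$ have vertex set $\mathbb{Z}_h\times\mathbb{Z}_r$, with arcs from each $v$ to the distinct vertices $a(v)$ and $b(v)$. Then $n=hr$ is odd and $m=2n$. We have
\[
a^2(i,j)=(i+2,j),\qquad b^2(i,j)=(i-2,j),
\]
\[
b(a(i,j))=(i,j+1),\qquad a(b(i,j))=(i,j-1).
\]
As $h$ is odd, these identities show that $D$ is strongly connected. Each step changes the first coordinate by $\pm1$, and $h\ge5$. So a closed walk of length 1, 2 or 3 would consist of one $a$-step and one $b$-step, which the last two identities exclude.

Since $b^2a^2$ is the identity, each vertex $v$ gives a cycle $v,\,a(v),\,a^2(v),\,b(a^2(v)),\,v$ of length 4. As $v$ varies, every $a$-arc occurs once as a first arc and once as a second arc. Every $b$-arc occurs once as a third arc and once as a fourth arc. Hence $\fas(D)\ge (n+1)/2=(m+2)/4$.
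\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dec}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify Table \ref{tab:1}. If $\Delta(D)\le 2$, then the cycles of $D$ are disjoint, so $\fas(2,g)=1/g$. Theorem \ref{thm:seven} gives $\fas(3,7)=1/7$, and Proposition \ref{prop:sub} then gives $\fas(3,g)=1/g$ for $3\le g\le 7$. Theorem \ref{thm:GLYZ}(i) gives $\fas(4,3)=\fas(5,3)=1/3$.

For the remaining pairs, note that $\fas(\Delta,g)$ is non-decreasing in $\Delta$. If $\Delta\ge 6$, then $\fas(\Delta,3)\ge 25/72>1/3$ by Theorem \ref{thm:GLYZ}(ii). If $\Delta\ge 4$ and $g\ge 4$, then Propositions \ref{prop:sub} and \ref{prop:44} give
\[
\frac{1}{\fas(\Delta,g)}\le \frac{18}{5}+(g-4)=g-\frac25.
\]
If $g\ge 8$, then Propositions \ref{prop:sub} and \ref{prop:38} give
\[
\frac{1}{\fas(3,g)}\le \frac{15}{2}+(g-8)=g-\frac12.
\]
So $\fas(\Delta,g)>1/g$ for every pair not listed in the theorem.
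\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Let $\Delta\ge4$ and $g\ge 4$. Theorem \ref{thm:main} and (\ref{eq:chain}) give $\fasd(\Delta,g)<g$. In particular, $\fasd(4,4)\le 3$, while $\fasd(4,4)\ge\fasd(4,3)=3$ by Theorem \ref{thm:GNYZ}(i). This proves (i). For (ii), Proposition \ref{prop:37} gives $\fas_w(3,7)\ge 5/34$, and then (\ref{eq:chain}) gives $\fasd(3,7)\le 34/5<7$.
\end{proof}

\end{document}
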